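\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathbb S}

\begin{document}

\title[Alexandrov--Fenchel inequalities and lower curvature bounds]
{Failure of the Alexandrov--Fenchel inequalities under lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Alexandrov--Fenchel inequalities for convex domains in the sphere have no L\'evy--Gromov extension. For $1\leq\ell<k\leq n-1$, the volume-normalized inequality between the $k$th and $\ell$th quermassintegrals fails by an arbitrarily large factor for strictly convex domains in $(n+1)$-spheres of sectional curvature at least one. Under a lower bound on the $p$th intermediate Ricci curvature with $p\geq n+2-k$, the comparisons with area and volume fail as well. The same conclusions hold on $\mathbb R^{n+1}$ with nonnegative curvature and Euclidean volume growth. Consequently, the isoperimetric inequality and the two Minkowski inequalities are the only members of the family which hold under nonnegative Ricci curvature.
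\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Alexandrov--Fenchel inequalities state that balls minimize each quermassintegral among convex bodies for which a lower-order one is prescribed. They are classical in Euclidean space \cite{Schneider}. Luo, Wei, and Zhou \cite{LWZ} recently proved them in the sphere, and Wei and Zhang \cite{WZ} proved them in hyperbolic space, so the family is now known in all three space forms. Its first member is the isoperimetric inequality, which remains true when constant curvature is replaced by a lower curvature bound. This paper asks whether the other members do.

Let $N^{n+1}$ be a complete Riemannian manifold with $\Ric\geq nK$, where $K\in\{0,1\}$. Let $\Omega\subset N$ be a smooth compact domain with boundary $M$. We write $\sigma_j$ for the $j$th elementary symmetric function of the principal curvatures of $M$ with respect to the outward normal. With the normalization of \cite{LWZ}, the quermassintegrals are
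\begin{equation}\label{eq:A}
\begin{aligned}
\mathcal A_{-1}&=\Vol(\Omega),\qquad \mathcal A_0=|M|,\qquad
\mathcal A_1=\int_M\sigma_1\,d\mu+nK\mathcal A_{-1},\\
\mathcal A_j&=\int_M\sigma_j\,d\mu+K\,\frac{n-j+1}{j-1}\,\mathcal A_{j-2},
\qquad 2\leq j\leq n-1.
\end{aligned}
\end{equation}
Let $f_j(r)$ be the value of $\mathcal A_j$ on a ball of radius $r$ in the simply connected space form of curvature $K$, with $r<\pi/2$ if $K=1$. Define the volume ratio of $N$ by
\begin{equation*}
\theta=\frac{\Vol(N)}{|\Sph^{n+1}|}\quad(K=1),\qquad\qquad
\theta=\lim_{r\to\infty}\frac{\Vol(B_r(o))}{f_{-1}(r)}\quad(K=0).
\end{equation*}
We always assume $\theta>0$. The \emph{quermass radii} of $\Omega$ are
\begin{equation}\label{eq:radii}
r_j(\Omega)=f_j^{-1}\bigl(\theta^{-1}\mathcal A_j(\Omega)\bigr),\qquad -1\leq j\leq n-1,
\end{equation}
whenever the right-hand side is defined. The comparison form of the Alexandrov--Fenchel inequalities would be
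\begin{equation}\label{eq:AF}
r_k(\Omega)\geq r_\ell(\Omega),\qquad -1\leq\ell<k\leq n-1.
\end{equation}
For convex domains in $\Sph^{n+1}$, this is \cite[Theorem~1.1]{LWZ}. The factor $\theta$ is dictated by cones and spherical suspensions, in which balls about a vertex satisfy $\mathcal A_j=\theta f_j(r)$ for every $j$.

Both ends of the family suggest that \eqref{eq:AF} might hold in general. For $(k,\ell)=(0,-1)$, it is the L\'evy--Gromov inequality \cite{Gromov} if $K=1$. If $K=0$, it is the sharp isoperimetric inequality of Brendle \cite{Brendle}, obtained earlier in dimension three by Agostiniani, Fogagnolo, and Mazzieri \cite{AFM}. For $K=0$, Benatti, Fogagnolo, and Mazzieri \cite{BFM} proved the case $(k,\ell)=(1,0)$ for outward-minimizing domains. At the other end, the comparison theorem of Heintze and Karcher \cite{HK} gives the sharp bound $\int_M\sigma_n\,d\mu\geq\theta|\Sph^n|$ for convex domains in nonnegative sectional curvature.

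We show that \eqref{eq:AF} nevertheless fails for every pair with $\ell\geq1$ under a sectional curvature bound, and for every pair with $k\geq2$ under a Ricci curvature bound.

\subsection{Main results}\label{subsec:main}

We call $\Omega$ \emph{strictly convex} if it is diffeomorphic to a closed ball, all principal curvatures of $M$ are positive, and $\Omega$ contains every minimizing geodesic joining two of its points. In a noncompact manifold, $\Omega$ is \emph{outward-minimizing} if no bounded set containing it has smaller perimeter.

\begin{theorem}\label{thm:sec}
Let $1\leq\ell<k\leq n-1$ and $\delta>0$.
\begin{enumerate}
\item There are a smooth metric on $\Sph^{n+1}$ with $\sec\geq1$ and a strictly convex domain $\Omega$ such that, with $K=1$,
\begin{equation}\label{eq:fail}
r_k(\Omega)<\delta\, r_\ell(\Omega).
\end{equation}
\item There are a smooth complete metric on $\mathbb R^{n+1}$ with $\sec\geq0$ and $\theta>0$, and a strictly convex outward-minimizing domain $\Omega$, such that \eqref{eq:fail} holds with $K=0$.
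\end{enumerate}
\end{theorem}

Since $\delta$ is arbitrary, no dimensional constant can be inserted in \eqref{eq:AF} to make it true. The comparisons with area and volume also fail once the curvature assumption is weakened. The condition $\Ric_p\geq pK$, defined in Section~\ref{subsec:conditions}, interpolates between $\sec\geq K$ for $p=1$ and $\Ric\geq nK$ for $p=n$.

\begin{theorem}\label{thm:ric}
Let $2\leq k\leq n-1$, $n+2-k\leq p\leq n$, and $\delta>0$.
\begin{enumerate}
\item There are a smooth metric on $\Sph^{n+1}$ with $\Ric_p\geq p$ and a strictly convex domain $\Omega$ such that \eqref{eq:fail} holds with $K=1$ for all $-1\leq\ell<k$.
\item There are a smooth complete metric on $\mathbb R^{n+1}$ with $\Ric_p\geq0$ and $\theta>0$, and a strictly convex outward-minimizing domain $\Omega$, such that \eqref{eq:fail} holds with $K=0$ for all $-1\leq\ell<k$.
\end{enumerate}
\end{theorem}

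Together with the known positive results, this settles the question for nonnegative Ricci curvature.

\begin{corollary}\label{cor:class}
Let $n\geq2$ and $-1\leq\ell<k\leq n-1$. Inequality \eqref{eq:AF} holds for all strictly convex outward-minimizing domains in all complete $(n+1)$-manifolds with $\Ric\geq0$ and $\theta>0$ if and only if $k\leq1$.
\end{corollary}

\subsection{Discussion of the proof}

In a space form, the Codazzi equation severely restricts the second fundamental form of a hypersurface. In a narrow cone, it imposes almost no restriction once the ambient metric may be varied. The cross-sections of a cone of slope $\eps$ have intrinsic curvature of order one and principal curvatures of order $\eps$. A Codazzi defect of order $\eps$ therefore costs only $O(\eps^2)$ in sectional curvature, and a normal curvature of order $\eps$ absorbs it.

We use this to prescribe the second fundamental form. Let $\gamma$ be the round metric on $\Sph^n$, with connection $D$. Suppose that $A$ is a positive definite tensor and that
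\begin{equation}\label{eq:idea}
A+D^2v>\gamma
\end{equation}
for some function $v$ with $\Delta v\leq1/4$. We construct a nonnegatively curved manifold with $\theta$ comparable to $\eps^n$, and a convex hypersurface in it with almost round metric and second fundamental form $\eps A+O(\eps^2)$. The quermass radii are then determined, up to dimensional factors, by the integrals of $\sigma_j(A)$.

The Hessian in \eqref{eq:idea} allows $A$ to be almost zero in $n-\ell$ directions on an open set. On that set we may make $A$ arbitrarily large in the other $\ell$ directions. This increases $\int\sigma_\ell(A)$ without bound, while $\int\sigma_k(A)$ stays bounded for $k>\ell$. Under a bound on $\Ric_p$, condition \eqref{eq:idea} is only needed after taking traces over $p$-planes. We can then take $A$ to be nearly of rank $k-1$ outside a set of small measure.

The principle that the second fundamental form may drop across a layer without violating a lower curvature bound is that of Perelman's gluing theorem \cite{Perelman}. Reiser and Wraith \cite{RW} extended that theorem to intermediate Ricci curvature. Slow deformations of the cross-section of a cone were used by Perelman \cite{Perelman} and by Colding and Naber \cite{CN}. Our construction adapts these ideas, but it is explicit and uses no gluing theorem.

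\subsection{Scope of the results}

The theorems above are negative results with elementary proofs. They fall short of the main open problem in the subject, which is to prove the Euclidean inequalities for $k$-convex domains without the star-shapedness assumed by Guan and Li \cite{GuanLi}. The mean-convex case in $\mathbb R^3$ was recently settled in \cite{FM,LiLi,LuoWei}, and we obtain nothing on its higher-dimensional form.

We also do not decide \eqref{eq:AF} when $\ell\in\{-1,0\}$ and $2\leq k\leq n+1-p$. This range includes the comparisons with area and volume under a sectional curvature bound. Finally, $\theta$ is small in our examples, so they do not exclude \eqref{eq:AF} when $\theta$ is close to one.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the curvature computations for warped products and for metrics close to a cylinder. In Section~\ref{sec:construction}, we construct open and closed manifolds containing a convex domain with prescribed second fundamental form. In Section~\ref{sec:proofs}, we choose that form and prove the main results.

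\section{Preliminaries}\label{sec:prelim}

Throughout, $\omega=|\Sph^n|$, and $\Delta$ is the Laplacian of $\gamma$. Symmetric two-tensors on $\Sph^n$ are identified with endomorphisms by means of $\gamma$, and $|Q|$ denotes the operator norm. When $K=0$,
\begin{equation}\label{eq:balls}
f_{-1}(r)=\frac{\omega}{n+1}r^{n+1},\qquad
f_j(r)=\binom nj\omega\, r^{n-j}\quad(0\leq j\leq n-1).
\end{equation}
When $K=1$, the functions $f_j$ are strictly increasing on $(0,\pi/2)$, and they agree with \eqref{eq:balls} up to a factor $1+O(r^2)$ as $r\to0$.

\subsection{Curvature conditions}\label{subsec:conditions}

For $1\leq p\leq n$, we write $\Ric_p\geq c$ if
\begin{equation*}
\sum_{i=1}^p\sec(V,W_i)\geq c
\end{equation*}
for all orthonormal vectors $V,W_1,\ldots,W_p$. By averaging, $\Ric_p\geq pK$ implies $\Ric\geq nK$. A symmetric two-tensor is \emph{$p$-positive} if its trace on every $p$-plane is positive, or equivalently if the sum of its $p$ smallest eigenvalues is positive. Such a tensor has positive trace.

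\subsection{Warped products}\label{subsec:warped}

Every sectional curvature of $ds^2+f(s)^2\gamma$ is a convex combination of
\begin{equation}\label{eq:warped}
-\frac{f''}{f}\qquad\text{and}\qquad\frac{1-(f')^2}{f^2}.
\end{equation}
Let $H$ be the mean curvature of a graph $s=u(x)$ with respect to the upward normal, and set $W=(1+|Du|^2/f^2)^{1/2}$. Then
\begin{equation}\label{eq:graph}
WH=\frac{nf'}f-\frac{\Delta u}{f^2}+\frac{f'|Du|^2}{f^3W^2}+\frac{D^2u(Du,Du)}{f^4W^2}.
\end{equation}

\subsection{Metrics close to a cylinder}\label{subsec:collar}

Let $J$ be a compact interval. Let $q(s)$ and $w(s)$, $s\in J$, be smooth families of symmetric two-tensors on $\Sph^n$. For small $\eps>0$, consider
\begin{equation}\label{eq:collar}
G=ds^2+\gamma_s,\qquad \gamma_s=\gamma+2\eps q(s)+\eps^2w(s)
\qquad\text{on }J\times\Sph^n.
\end{equation}
Here and below, error terms and unspecified constants may depend on the fixed data, but not on $\eps$.

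\begin{lemma}\label{lem:curv}
If $-q''(s)$ is $p$-positive for every $s\in J$, then $G$ has $\Ric_p>0$ for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
Put $P=-q''$. The slices have second fundamental form
\begin{equation*}
h=\tfrac12\partial_s\gamma_s=\eps q'+O(\eps^2),
\end{equation*}
and this expansion may be differentiated. For tangential vectors $X$, the Riccati equation gives
\begin{equation*}
R(X,\partial_s,\partial_s,X)=-\tfrac12\partial_s^2\gamma_s(X,X)+h^2(X,X)
=\eps P(X,X)+O(\eps^2)|X|^2.
\end{equation*}
By the Codazzi equation, the curvature components with exactly one normal entry are $O(\eps)$. By the Gauss equation, the tangential components differ by $O(\eps)$ from those of the unit sphere.

Write a unit decomposable bivector as $\xi=\xi^T+\partial_s\wedge Z$, with $\xi^T$ and $Z$ tangential. Then
\begin{equation}\label{eq:secbound}
\begin{aligned}
\sec(\xi)&\geq(1-C\eps)|\xi^T|^2-C\eps|\xi^T||Z|+\eps P(Z,Z)-C\eps^2\\
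&\geq\tfrac12|\xi^T|^2+\eps P(Z,Z)-C\eps^2.
\end{aligned}
\end{equation}

Let $V,W_1,\ldots,W_p$ be orthonormal. The bivectors $\xi_i=V\wedge W_i=\xi_i^T+\partial_s\wedge Z_i$ are orthonormal, so
\begin{equation*}
\langle Z_i,Z_j\rangle=\delta_{ij}-\Gamma_{ij},\qquad
\Gamma_{ij}=\langle\xi_i^T,\xi_j^T\rangle.
\end{equation*}
The matrix $\Gamma$ is positive semidefinite, with trace $t^2=\sum_i|\xi_i^T|^2$. In a $\gamma_s$-orthonormal frame, let $\mathbf Z$ be the $n\times p$ matrix with columns $Z_i$. Its polar decomposition is $\mathbf Z=U(I-\Gamma)^{1/2}$, where $U$ has orthonormal columns. By compactness and $p$-positivity, $\tr(U^TPU)\geq c$ for some $c>0$ independent of small $\eps$. Hence
\begin{equation*}
\sum_iP(Z_i,Z_i)=\tr\bigl(U^TPU(I-\Gamma)\bigr)\geq c-Ct^2.
\end{equation*}
Summing \eqref{eq:secbound}, we obtain
\begin{equation*}
\sum_{i=1}^p\sec(V,W_i)\geq\Bigl(\frac12-C\eps\Bigr)t^2+c\eps-C\eps^2,
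\end{equation*}
which is positive for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $v\in C^\infty(\Sph^n)$ and $y=s-\eps v(x)$. Identify the level sets of $y$ locally with $\Sph^n$ by projection. Their induced metric is $\gamma+O(\eps)$, and their second fundamental form with respect to $\nabla y/|\nabla y|$ is
\begin{equation}\label{eq:level}
\eps\bigl(q'(s)-D^2v\bigr)+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla^2s=h=\eps q'+O(\eps^2)$. The Christoffel symbols of $G$ differ by $O(\eps)$ from those of $ds^2+\gamma$, so $\nabla^2v=D^2v+O(\eps)$. Moreover, $|\nabla y|=1+O(\eps^2)$, and the vectors tangent to a level set have the form $X+\eps\,dv(X)\partial_s$. Evaluating $G$ and $\nabla^2y/|\nabla y|$ on these vectors proves the lemma.
\end{proof}

\section{Prescribing the second fundamental form}\label{sec:construction}

In this section we fix $1\leq p\leq n$, a smooth positive definite tensor $A$ on $\Sph^n$, and a smooth function $v$ such that
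\begin{equation}\label{eq:data}
Q:=A+D^2v-\gamma\ \text{ is $p$-positive},\qquad \Delta v\leq\frac14.
\end{equation}
We set
\begin{equation}\label{eq:aj}
m=1+\max_{\Sph^n}|Q|,\qquad
a_j=\binom nj^{-1}\frac1\omega\int_{\Sph^n}\sigma_j(A)\,d\mu_\gamma
\quad(0\leq j\leq n-1).
\end{equation}

\subsection{The open manifold}\label{subsec:open}

We first choose two functions of one variable, both independent of $\eps$.

Choose $L\geq8$ and $\varphi\in C_c^\infty((-1,L))$ such that $\varphi(s)=s$ near $s=0$, the restriction of $\varphi$ to $[-1,0]$ is a fixed function independent of the data, and
\begin{equation}\label{eq:phi}
\varphi'\geq-\frac1{4m}\quad\text{on }[0,\infty),\qquad
\int_0^\infty(\varphi'')_+\,ds=\frac1{4m}.
\end{equation}
To obtain $\varphi$, let $\varphi'$ decrease from $1$ to $-1/(4m)$ on $[0,1]$ with positive integral. Then let it increase to zero slowly enough that its integral over $[0,\infty)$ vanishes.

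By \eqref{eq:phi}, there is a smooth function $b$ on $\mathbb R$ with
\begin{equation}\label{eq:b}
\begin{gathered}
b>m(\varphi'')_+\ \text{ on }(-\infty,L+1),\qquad b=0\ \text{ on }[L+1,\infty),\\
\int_0^\infty b\,ds\leq\frac12,\qquad \int_{-\infty}^0b\,ds\leq C_0m-1,
\end{gathered}
\end{equation}
where $C_0$ is an absolute constant. Define $\lambda$ by $\lambda''=-b$, $\lambda(0)=0$, and $\lambda'(0)=1$. Then
\begin{equation}\label{eq:lambda}
\frac12\leq\lambda'\leq1\ \text{ on }[0,\infty),\qquad
1\leq\lambda'\leq C_0m\ \text{ on }(-\infty,0].
\end{equation}

For small $\eps$, let $s_*<0$ be the solution of $1+\eps\lambda(s_*)=1/2$. By \eqref{eq:lambda},
\begin{equation}\label{eq:length}
|s_*|\geq\frac1{2C_0m\eps}.
\end{equation}
Put $s_0=s_*-\pi/6$. The function equal to $\sin(s-s_0)$ on $[s_0,s_*]$ and to $1+\eps\lambda(s)$ on $[s_*,\infty)$ is continuous. At $s_*$ its derivative drops from $\sqrt3/2$ to $O(\eps)$. We round this corner within distance $1/10$ of $s_*$, keeping the second derivative negative, and call the result $f$. Thus
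\begin{equation}\label{eq:f}
0<f'<1\ \text{ on }(s_0,\infty),\qquad f''<0\ \text{ on }(s_0,L+1).
\end{equation}
On $[L+1,\infty)$, the function $f$ is linear with slope
\begin{equation}\label{eq:beta}
\beta=\eps\lambda'(L+1)\in[\eps/2,\eps].
\end{equation}

Now define
\begin{equation}\label{eq:G}
G=ds^2+f(s)^2\gamma+2\eps\varphi(s)Q,\qquad s>s_0.
\end{equation}
Near $s_0$ this is the round metric in polar coordinates, so $G$ extends to a smooth complete metric on $\mathbb R^{n+1}$. Its end is conical with slope $\beta$, and therefore
\begin{equation}\label{eq:theta}
\theta=\beta^n.
\end{equation}
On $[-1,L]\times\Sph^n$, the metric has the form \eqref{eq:collar} with
\begin{equation}\label{eq:q}
q=\lambda\gamma+\varphi Q,\qquad w=\lambda^2\gamma,\qquad q'(0)=A+D^2v.
\end{equation}

\begin{lemma}\label{lem:open}
For small $\eps$, the metric $G$ has $\Ric_p\geq0$ everywhere and $\Ric_p>0$ on the compact set $\{s\leq L\}$.
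\end{lemma}

\begin{proof}
Outside $\{-1\leq s\leq L\}$, the metric is a warped product. By \eqref{eq:warped} and \eqref{eq:f}, its sectional curvature is nonnegative there, and it is positive on $\{s\leq-1\}$.

On $[-1,L]$ we have $-q''=b\gamma-\varphi''Q$. Where $\varphi''\leq0$, this is the sum of a positive definite tensor and a nonnegative multiple of $Q$. Where $\varphi''>0$, it is positive definite by \eqref{eq:b}. In both cases it is $p$-positive, so Lemma~\ref{lem:curv} applies.
\end{proof}

\subsection{The convex domain}\label{subsec:domain}

Let $y=s-\eps v$, and set
\begin{equation*}
\Omega=\{y\leq0\},\qquad M=\{y=0\}.
\end{equation*}
The domain $\Omega$ includes the tip $s=s_0$ and is diffeomorphic to a closed ball. Since $s=O(\eps)$ on $M$, Lemma~\ref{lem:level} and \eqref{eq:q} give
\begin{equation}\label{eq:II}
g_M=\gamma+O(\eps),\qquad h_M=\eps A+O(\eps^2).
\end{equation}

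\begin{lemma}\label{lem:convex}
For small $\eps$, the domain $\Omega$ is strictly convex and outward-minimizing. It remains strictly convex if $G$ is replaced by any complete metric, on a manifold containing $\{s\leq L\}$, which agrees with $G$ on that set.
\end{lemma}

\begin{proof}
Since $q'(0)-D^2v=A>0$, there is $y_0\in(0,1/4)$, independent of $\eps$, such that $q'(s)-D^2v>0$ for $|s|\leq2y_0$. By Lemma~\ref{lem:level}, the level sets $\{y=t\}$ with $0\leq t\leq y_0$ have positive principal curvatures.

Suppose that a minimizing geodesic joining two points of $\Omega$ leaves $\Omega$. It contains a subarc $c$ with endpoints on $M$ and interior outside $\Omega$. Let $d\leq\pi$ be the $\gamma$-distance between the projections of the endpoints. Comparison with a path in $M$ gives
\begin{equation}\label{eq:upper}
\operatorname{length}(c)\leq(1+C\eps)d.
\end{equation}
In particular, $c$ stays in $\{-1\leq s\leq L\}$. At an interior maximum of $y\circ c$, the geodesic is tangent to a level set of $y$. If the maximum were at most $y_0$, we would have $(y\circ c)''>0$ there, which is impossible. Hence the total variation of $s$ along $c$ is at least $2y_0-C\eps\geq y_0$. Since $\gamma_s\geq(1-C\eps)\gamma$, it follows that
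\begin{equation*}
\operatorname{length}(c)^2\geq y_0^2+(1-C\eps)d^2.
\end{equation*}
This contradicts \eqref{eq:upper} for small $\eps$. Thus $\Omega$ is strictly convex, and the argument uses only the metric on $\{s\leq L\}$.

We next show that all level sets $\{y=t\}$, $t\geq0$, have positive mean curvature. By \eqref{eq:phi} and \eqref{eq:lambda}, and because $0<\tr Q\leq nm$,
\begin{equation*}
\tr q'=n\lambda'+\varphi'\tr Q\geq\frac n2-\frac n4=\frac n4
\end{equation*}
for $s\geq0$. The same bound holds near $s=0$, where $\varphi'=1$. Since $\Delta v\leq1/4$ and $n\geq2$, Lemma~\ref{lem:level} gives $H>0$ on $\{y\geq0,\ s\leq L\}$. For $s\geq L$, we have $f\geq1$ and $f'\geq\eps/2$, so \eqref{eq:graph} gives
\begin{equation*}
WH\geq\frac1f\Bigl(\frac{n\eps}2-\frac\eps4-C\eps^3\Bigr)>0.
\end{equation*}
The unit vector field $\nabla y/|\nabla y|$ therefore has positive divergence outside $\Omega$, and it is the outward normal on $M$. Applying the divergence theorem on $\Omega'\setminus\Omega$ shows that every bounded set $\Omega'\supset\Omega$ of finite perimeter has perimeter at least $|M|$.
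\end{proof}

\begin{proposition}\label{prop:open}
For all sufficiently small $\eps$, the quermass radii of $\Omega$ in $(\mathbb R^{n+1},G)$, with $K=0$, satisfy
\begin{equation}\label{eq:rj}
\frac12a_j\leq(\eps r_j)^{n-j}\leq2^{n+1}a_j\qquad(0\leq j\leq n-1)
\end{equation}
and
\begin{equation}\label{eq:rvol}
(\eps r_{-1})^{n+1}\geq\frac{c(n)}m,
\end{equation}
where $c(n)>0$ depends only on $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:II},
\begin{equation*}
\int_M\sigma_j\,d\mu=\binom nj\omega\,\eps^j\bigl(a_j+O(\eps)\bigr).
\end{equation*}
Together with \eqref{eq:balls} and \eqref{eq:theta}, this gives
\begin{equation*}
(\eps r_j)^{n-j}=\Bigl(\frac\eps\beta\Bigr)^n\bigl(a_j+O(\eps)\bigr).
\end{equation*}
Since $a_j>0$ and $1\leq\eps/\beta\leq2$, we obtain \eqref{eq:rj}.

The domain $\Omega$ contains $\{s_*+1\leq s\leq-1\}$, where the metric is a warped product with $f\geq1/2$. By \eqref{eq:length},
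\begin{equation*}
\Vol(\Omega)\geq2^{-n}\omega\,(|s_*|-2)\geq\frac{2^{-n}\omega}{4C_0m\eps}
\end{equation*}
for small $\eps$. Since $\theta\leq\eps^n$, this proves \eqref{eq:rvol}.
\end{proof}

\subsection{The closed manifold}\label{subsec:closed}

\begin{proposition}\label{prop:closed}
Fix $\eps$ small enough for the preceding statements to hold. For all sufficiently small $\kappa>0$, there is a smooth metric $G_\kappa$ on $\Sph^{n+1}$ with $\Ric_p\geq p$ which contains an isometric copy of $(\Omega,\kappa G)$ as a strictly convex domain. The quermass radii $r_j^\kappa$ of this domain, with $K=1$, are defined and satisfy
\begin{equation}\label{eq:limit}
\lim_{\kappa\to0}\kappa^{-1/2}r_j^\kappa=r_j\qquad(-1\leq j\leq n-1).
\end{equation}
\end{proposition}

\begin{proof}
On $[L,\infty)$, put $K_0=-f''/f$. This function is positive on $[L,L+1)$ and zero on $[L+1,\infty)$. Choose a smooth function $\chi$ with values in $[0,1]$ which vanishes near $L$ and equals one on $[L+\frac12,\infty)$. Let $F_\kappa$ agree with $f$ for $s\leq L$ and solve
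\begin{equation*}
F_\kappa''=-(K_0+\kappa\chi)F_\kappa\qquad(s\geq L).
\end{equation*}
As $\kappa\to0$, we have $F_\kappa\to f$ in $C^1([L,L+1])$. Hence, for $s\geq L+1$,
\begin{equation}\label{eq:sine}
F_\kappa(s)=\frac{\beta_\kappa}{\sqrt\kappa}\sin\bigl(\sqrt\kappa\,(s-L-1)+\alpha_\kappa\bigr),
\qquad \beta_\kappa\to\beta,\quad \alpha_\kappa\to0.
\end{equation}
Let $s_\kappa>L+1$ be the first critical point of $F_\kappa$. Replace $f$ by $F_\kappa$ in \eqref{eq:G}, and double the ball $\{s\leq s_\kappa\}$ along its boundary. The function \eqref{eq:sine} is even about $s_\kappa$, so we obtain a smooth metric $\widehat G_\kappa$ on $\Sph^{n+1}$.

By Lemma~\ref{lem:open} and compactness, $\Ric_p\geq p\kappa$ on $\{s\leq L\}$ for small $\kappa$. If also $\kappa\leq\min_{[L,L+1/2]}K_0$, then $-F_\kappa''/F_\kappa\geq\kappa$ on $[L,s_\kappa]$. On this interval,
\begin{equation*}
\bigl((F_\kappa')^2+\kappa F_\kappa^2\bigr)'=2F_\kappa'(F_\kappa''+\kappa F_\kappa)\leq0,
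\end{equation*}
and the differentiated quantity is at most one at $s=L$. Both expressions in \eqref{eq:warped} are therefore at least $\kappa$. Thus $G_\kappa=\kappa\widehat G_\kappa$ has $\Ric_p\geq p$. By Lemma~\ref{lem:convex}, $\Omega$ is strictly convex for this metric.

By \eqref{eq:sine},
\begin{equation*}
\Vol(\Sph^{n+1},G_\kappa)=2\omega\beta_\kappa^n\int_{\alpha_\kappa}^{\pi/2}\sin^nt\,dt+O(\kappa^{(n+1)/2})
\longrightarrow\beta^n|\Sph^{n+1}|.
\end{equation*}
So the volume ratio of $G_\kappa$ tends to the volume ratio \eqref{eq:theta} of $G$. By scaling and \eqref{eq:A}, the $j$th quermassintegral of $(\Omega,\kappa G)$ with $K=1$ is
\begin{equation*}
\kappa^{(n-j)/2}\bigl(\mathcal A_j(\Omega)+O(\kappa)\bigr),
\end{equation*}
where $\mathcal A_j(\Omega)$ is computed for $G$ with $K=0$. The behavior of the spherical functions $f_j$ near zero, recalled after \eqref{eq:balls}, now gives \eqref{eq:limit}.
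\end{proof}

\section{Proof of the main results}\label{sec:proofs}

By Proposition~\ref{prop:closed}, part (1) of each theorem follows once part (2) has been proved with a metric of the form \eqref{eq:G}. It remains to choose $A$ and $v$. In both proofs, $\eps$ is chosen last.

\subsection{Sectional curvature}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
We take $p=1$ and proceed in two steps.

\textbf{Step 1. The function $v$.}
Choose normal coordinates $x=(x',x'')\in\mathbb R^\ell\times\mathbb R^{n-\ell}$ about a point of $\Sph^n$. In this chart, let $\Pi$ be the orthogonal projection onto the span of the first $\ell$ coordinate vectors, and let $\Pi^\perp=\gamma-\Pi$. Set $a=3(n-\ell)/\ell$.

Fix a smooth function $\zeta_0$ with values in $[0,1]$ which vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. For small $\tau>0$, define
\begin{equation*}
\zeta(x)=\zeta_0\Bigl(\frac{\log|x|}{\log\tau}\Bigr),\qquad
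v=\frac\zeta2\bigl(3|x''|^2-a|x'|^2\bigr).
\end{equation*}
Then $\zeta=1$ on $\{|x|\leq\tau^2\}$ and $\zeta=0$ on $\{|x|\geq\tau\}$. We extend $v$ by zero. Since
\begin{equation*}
|x||D\zeta|+|x|^2|D^2\zeta|\leq\frac C{|\log\tau|},
\end{equation*}
we can fix $\tau$ so small that
\begin{equation}\label{eq:hessv}
\bigl|D^2v-\zeta(3\Pi^\perp-a\Pi)\bigr|\leq\frac1{4n}.
\end{equation}
The tensor $3\Pi^\perp-a\Pi$ is trace-free, so $\Delta v\leq1/4$.

\textbf{Step 2. The tensor $A$.}
Choose smooth functions $\rho$ and $\psi$ with values in $[0,1]$ such that $\rho$ is supported in $\{|x|<\tau^2\}$, $\psi\not\equiv0$, and $\rho=1$ on the support of $\psi$. For $\Lambda\geq1$, put
\begin{equation*}
A=(a+2)(\gamma-\rho\,\Pi^\perp)+\Lambda\psi\,\Pi+\eta\gamma,
\qquad \eta=(a+3+\Lambda)^{-n}.
\end{equation*}
This tensor is smooth and positive definite. By \eqref{eq:hessv}, in the chart,
\begin{equation*}
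A+D^2v\geq(a+2-a\zeta)\Pi+\bigl((a+2)(1-\rho)+3\zeta\bigr)\Pi^\perp-\frac14\gamma.
\end{equation*}
The coefficient of $\Pi$ is at least $2$. So is the coefficient of $\Pi^\perp$, because $\zeta=1$ wherever $\rho>0$. Outside the chart, $v=0$ and $A\geq2\gamma$. Hence $A+D^2v-\gamma$ is positive definite, and \eqref{eq:data} holds.

Off the support of $\psi$, we have $A\leq(a+3)\gamma$. On that support, $A$ has $n-\ell$ eigenvalues equal to $\eta$, and its other $\ell$ eigenvalues lie between $\Lambda\psi$ and $a+3+\Lambda$. Since $k>\ell$, each product of $k$ eigenvalues there contains a factor $\eta$ and is at most one. Consequently,
\begin{equation*}
a_k\leq(a+3)^k,\qquad
a_\ell\geq\frac{\Lambda^\ell}{\binom n\ell\omega}\int_{\Sph^n}\psi^\ell\,d\mu_\gamma.
\end{equation*}
For each $\Lambda$ and all sufficiently small $\eps$, Proposition~\ref{prop:open} gives
\begin{equation*}
\frac{r_k}{r_\ell}\leq\frac{(2^{n+1}a_k)^{1/(n-k)}}{(a_\ell/2)^{1/(n-\ell)}}
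\leq C\Lambda^{-\ell/(n-\ell)},
\end{equation*}
with $C$ independent of $\Lambda$. As $\ell\geq1$, the right-hand side is less than $\delta$ for large $\Lambda$. Lemmas~\ref{lem:open} and~\ref{lem:convex} give the remaining assertions of part (2).
\end{proof}

\subsection{Intermediate Ricci curvature}

\begin{proof}[Proof of Theorem~\ref{thm:ric}]
We take $v=0$. Fix $x_0\in\Sph^n$. The tangent bundle of $\Sph^n\setminus\{x_0\}$ is trivial, so it has a smooth subbundle of rank $k-1$. Let $\Pi$ be the orthogonal projection onto this subbundle, and let $\Pi^\perp=\gamma-\Pi$.

For $0<\eta<1$, choose a smooth function $\rho$ with values in $[0,1]$ which vanishes near $x_0$ and equals one outside a cap of area $\eta\omega$. Put
\begin{equation*}
A=(n+1)(\gamma-\rho\,\Pi^\perp)+\eta\gamma.
\end{equation*}
All eigenvalues of $A$ lie in $(0,n+2]$, and at least $k-1$ of them exceed $n+1$. Since $p\geq n+2-k$, one of the latter is among the $p$ smallest. The sum of the $p$ smallest eigenvalues therefore exceeds $n+1>p$. Thus $Q=A-\gamma$ is $p$-positive, and $m\leq n+2$.

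Outside the cap, $A$ has $n-k+1$ eigenvalues equal to $\eta$, so each product of $k$ eigenvalues contains a factor $\eta$. Inside the cap, $A$ is bounded by $(n+2)\gamma$. It follows that
\begin{equation*}
a_k\leq2(n+2)^k\eta,\qquad a_\ell\geq\binom n\ell^{-1}\quad(0\leq\ell\leq k-1).
\end{equation*}
For each $\eta$ and all sufficiently small $\eps$, Proposition~\ref{prop:open} gives
\begin{equation*}
\eps r_k\leq C(n)\,\eta^{1/(n-k)},\qquad \eps r_\ell\geq c(n)\quad(-1\leq\ell\leq k-1).
\end{equation*}
Taking $\eta$ small proves \eqref{eq:fail} for all these $\ell$ at once. Lemmas~\ref{lem:open} and~\ref{lem:convex} again give the remaining assertions of part (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
If $k\geq2$, then Theorem~\ref{thm:ric}(2) with $p=n$ provides a counterexample.

Conversely, let $N^{n+1}$ be complete with $\Ric\geq0$ and $\theta>0$. Brendle's theorem \cite{Brendle} states that every smooth compact domain satisfies
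\begin{equation*}
\frac{|M|}{\theta\omega}\geq\Bigl(\frac{(n+1)\Vol(\Omega)}{\theta\omega}\Bigr)^{n/(n+1)},
\end{equation*}
which is $r_0\geq r_{-1}$. For outward-minimizing domains, the theorem of Benatti, Fogagnolo, and Mazzieri \cite{BFM} states that
\begin{equation*}
\frac1{n\omega}\int_M|\sigma_1|\,d\mu\geq\theta^{1/n}\Bigl(\frac{|M|}\omega\Bigr)^{(n-1)/n}.
\end{equation*}
For a strictly convex domain, this is $r_1\geq r_0$. Hence \eqref{eq:AF} holds whenever $k\leq1$.
\end{proof}

\end{document}
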